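\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Identifying Content of Utility Maximization\\ with Many Goods\thanks{%
Keywords: Demand systems, multidimensional heterogeneity, nonparametric
identification, Slutsky symmetry, invertibility, welfare. JEL Codes: C14, C30, D12.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predicting who gains and who loses from a price change requires individual demand
functions, whereas cross-sections reveal only distributions of demand. When
unobserved heterogeneity is multidimensional, known ways of recovering the former
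from the latter restrict how heterogeneity enters preferences, or rely on special
covariates. This paper shows that utility maximization is generically enough, once
the number $d$ of goods other than the numeraire exceeds the dimension $k$ of
heterogeneity. We give conditions under which cross-sections on any open box of
budgets identify $k$ and the whole distribution of individual demand functions,
among smooth models whose demand is almost everywhere invertible in the type. These
conditions (a) involve no separability, monotonicity or known distribution, and (b)
hold, invertibility included, for almost every polynomial perturbation of any model
with $k<d$. With more goods, substitution and income effects have closed forms. When
$k=d\geq2$, identification can fail, even for a Cobb-Douglas population.
\end{abstract}

\section{Introduction}

Households with the same budget buy very different bundles, and they differ in
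several respects at once, such as needs, taste for quality and willingness to
substitute. This paper studies what can be learned about them from cross-sections,
where each household is seen on one budget only. We have two aims. The first is to
find out whether utility maximization, unaided by functional forms, determines
individual demand from the distributions of demand when heterogeneity has more than
one dimension. To our knowledge this question has been open. It matters because the
distribution of welfare effects depends on how the same consumer behaves on
different budgets.

Our other aim is to obtain formulas. A uniqueness theorem does not tell the applied
researcher which features of the data carry the information. We therefore also look
for explicit expressions for a consumer's substitution and income effects in terms
of observed distributions.

With scalar heterogeneity entering monotonically, individual demands are conditional
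quantiles (Matzkin 2003). With unrestricted heterogeneity, even average equivalent
variation is not point-identified (Hausman and Newey 2016). Between these cases lie
models with a finite-dimensional type in which demand is invertible, c.f. Brown and
Matzkin 1998, and Beckert and Blundell 2008. Invertibility does not by itself
identify a system of equations, since types can be reshuffled from one budget to the
next without altering any distribution (Benkard and Berry 2006). Positive results
have therefore used further structure, such as additive or index restrictions
(Matzkin 2008, Berry and Haile 2018), random Barten scales (Lewbel and Pendakur
2017), covariates that shift the distribution of types (Blundell, Kristensen and
Matzkin 2017), or a known type distribution together with a known form of
interaction (Chernozhukov et al 2021). Without such structure, results concern
average derivatives, c.f. Hoderlein and Mammen 2007, and Gunsilius and Sithole 2025.
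In particular, the population average of the Slutsky matrix is identified if
symmetry is imposed (Maes and Malhotra 2024), and not otherwise (Kono 2025).

Here we let indirect utility be an arbitrary smooth function of $d$ relative prices,
income and a $k$-dimensional type, with $k$ and the distribution of types unknown.
Theorem 1 gives conditions under which every invertible model with the same
cross-sections is a relabelling of the true one. Theorem 2 shows that these
conditions are generic whenever $k<d$. Thus each consumer's entire demand function is
typically identified. Two-dimensional tastes, for instance, need only four goods,
counting the numeraire.

Cobb-Douglas populations illustrate both the result and its limits. If the vectors
of budget shares lie on a hypersurface with definite curvature, no other invertible
model has the same cross-sections, Cobb-Douglas or not. If they are uniformly
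distributed on a cube of dimension two or more, we construct one that does. The cube
may have full dimension, so invertibility and utility maximization together do not
guarantee identification in the traditional case $k=d$.

The method has a parallel in Bhattacharya's (2021) analysis of binary choice. He indexes a
budget by the income left after each alternative, so that moving one coordinate
leaves the value of the other alternative unchanged for everyone. He then labels
consumers by inverting the choice probability. With divisible goods, we look for
budget changes that leave a consumer and her neighbouring types indifferent. Such
changes exist when $k<d$. We show that all rational explanations of the data must
follow consumers in the same way along them, and then match probabilities to
determine everything else.

\section{The Result}

There are $d$ goods and a numeraire. A budget is $z=(p,y)$, where $p$ is the vector
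of prices and $y$ is income. Budgets range over an open box $Z$, which may be
arbitrarily small, with compact closure in $\R^{d+1}_{++}$. A \emph{model} is a
triple $(H,f,V)$. The set of types $H\subset\R^k$, $k\geq1$, is bounded and open,
with closure $\bar H$, and $f$ is a smooth, strictly positive probability density on
$H$. The indirect utility $V(z,\eta)$ is smooth on a neighbourhood of the closure of
$Z\times H$, with $V_y>0$. Smooth means $C^\infty$, and variables used as subscripts
denote partial derivatives. Demand is given by Roy's identity,
\[
x(z,\eta)=-V_p(z,\eta)/V_y(z,\eta)\in\R^d .
\]
The researcher observes, for each $z\in Z$, the \emph{cross-section} $\mu_z$, i.e.
the distribution of $x(z,\eta)$ when $\eta$ has density $f$.

Let $\D_j=\partial/\partial p_j+x_j\,\partial/\partial y$ be the compensated price
derivative, taken at fixed $\eta$. For a vector-valued function $g$, let $\D g$ be
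the matrix with columns $\D_1g,\dots,\D_dg$. The Slutsky matrix is $S=\D x$. The
identity $V_p=-xV_y$ and its derivative in $\eta$ give
\begin{equation}
\D V=0,\qquad \D V_\eta=-V_y\,x_\eta^{\top}, \label{basic}
\end{equation}
where $x_\eta$ is $d\times k$. Since
$0=(\D_i\D_j-\D_j\D_i)V=(S_{ji}-S_{ij})V_y$, the matrix $S$ is symmetric. Utility
maximization also requires $S$ to be negative semidefinite. Our identification
results do not use this restriction, so they remain true when it is imposed. All our
examples of populations satisfy it.

Define the \emph{neutral set} of type $\eta$ at budget $z$ as
\[
N(z,\eta)=\{z'\in Z:\ V(z',\eta)=V(z,\eta),\ V_\eta(z',\eta)=V_\eta(z,\eta)\}.
\]
A move within this set leaves type $\eta$ indifferent, and leaves nearby types
indifferent to first order in their distance from $\eta$. Suppose $x_\eta(z,\eta)$
has rank $k$. By (\ref{basic}), the map $z'\mapsto(V,V_\eta)(z',\eta)$ has rank
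$k+1$ at $z$. So near $z$ the neutral set is a manifold of dimension $d-k$, with
tangent space
\begin{equation}
\{(n,\,x\cdot n):\ n\in\R^d,\ x_\eta^{\top}n=0\}. \label{tangent}
\end{equation}
We say that the \emph{rank condition} holds at $(z,\eta)$ if $x_\eta$ has rank $k$
there, and no non-zero symmetric $k\times k$ matrix $M$ satisfies
\begin{equation}
\det\big(I+M\,[V_{\eta\eta}(z',\eta)-V_{\eta\eta}(z,\eta)]\big)=1
\quad\text{for all }z'\in N(z,\eta)\text{ near }z. \label{rank}
\end{equation}
Call $(z,\eta)\in Z\times H$ \emph{regular} if $x_\eta$ has rank $k$ there and no
other type in $\bar H$ chooses $x(z,\eta)$ at $z$. Finally, let $J^r(z,\eta)$ list
$x(z,\eta)$ and its derivatives in $z$ up to order $r$. We use three conditions.

\begin{itemize}
\item[(A)] Almost every $(z,\eta)\in Z\times H$ is regular.
\item[(B)] The rank condition holds on a dense subset of $Z\times H$.
\item[(C)] There is $r\geq0$ such that, for every $z\in Z$, the map $J^r(z,\cdot)$
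is one-to-one on $\bar H$ and its Jacobian has rank $k$ throughout $\bar H$.
\end{itemize}

\begin{theorem}
Let $(H,f,V)$ satisfy (A), (B) and (C). Let $(\tilde H,\tilde f,\tilde V)$ be any
model satisfying (A), with types of dimension $\tilde k$ and demand $\tilde x$. Then
(I) and (II) are equivalent.

(I) The two models have the same cross-section at every $z\in Z$.

(II) $\tilde k=k$, and there is a smooth map $t:\tilde H\to\bar H$, carrying the
density $\tilde f$ to the density $f$, such that
$\tilde x(z,\tilde\eta)=x(z,t(\tilde\eta))$ for all $z\in Z$ and
$\tilde\eta\in\tilde H$.
\end{theorem}

\begin{theorem}
Let $k<d$. There is an integer $m_0$, depending only on $d$ and $k$, with the
following property. Take any model $(H,f,V)$. For Lebesgue-almost every polynomial
$P(z,\eta)$ of degree at most $m_0$ such that $V_y+P_y>0$ on the closure of
$Z\times H$, the model $(H,f,V+P)$ satisfies (A), (B) and (C).
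\end{theorem}

Both theorems are proved in the Appendix. To pass from (I) to (II), we pair each true
type $\eta$ with the rival type $T(z,\eta)$ who buys the same bundle at $z$. The task
is to show that $T$ does not depend on $z$. Symmetry of the two Slutsky matrices
makes $T$ constant along neutral sets. Since the pairing preserves probability, the
determinant of $T_\eta$ is then constant along them too. This is equation
(\ref{rank}), with $M$ measuring the gap between the two Slutsky matrices. Condition
(B) closes that gap, and a second use of the determinant equates the income effects.

\medskip
\textbf{Interpretation of conditions}: Condition (A) is a weak form of invertibility,
which allows different types to choose the same bundle on a null set. Condition (B)
asks that neutral changes, which have no first-order effect on neighbouring types,
have sufficiently varied second-order effects. It cannot hold if $k=d$, because the
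neutral set is then locally a point. Condition (C) rules out redundant labels. It
lets us follow a consumer through the null set excepted in (A), and holds with $r=0$
if every $x(z,\cdot)$ is an embedding of $\bar H$. By Theorem 2, when $k<d$ any model
can be made to satisfy all three by an arbitrarily small perturbation, and almost
every perturbation works. Small perturbations also preserve negative definiteness of
$S$.

\medskip
\textbf{Example 1} (Cobb-Douglas): Let $k=d-1$ and
$V=\ln y-\sum_js_j(\eta)\ln p_j$, with interior budget shares
$s(\eta)=(\eta,g(\eta))$, where the Hessian $G$ of $g$ is positive definite.
Conditions (A) and (C) are immediate. The neutral set is a curve parametrized by
$\sigma=\ln p_d'-\ln p_d$, and (\ref{rank}) reads $\det(I-\sigma MG)=1$ for small
$\sigma$. Hence $MG$ is nilpotent. It is similar to the symmetric matrix
$G^{1/2}MG^{1/2}$, so $M=0$, and (B) holds.

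\begin{remark}
A simple sufficient condition for the rank condition is that the $k(k+3)/2$ vectors
\begin{equation}
x_{\eta_i},\quad x_{\eta_i\eta_j}\qquad(1\leq i\leq j\leq k) \label{free}
\end{equation}
be linearly independent. Indeed, differentiating $V_p=-xV_y$ twice in $\eta$ shows
that the derivative of $V_{\eta_i\eta_j}$ in a direction (\ref{tangent}) is
$-V_y\,n\cdot x_{\eta_i\eta_j}$. By independence, $n$ can be chosen to make this any
symmetric matrix $\Delta$. Differentiating (\ref{rank}) gives $\tr(M\Delta)=0$, and
so $M=0$.
\end{remark}

\textbf{Example 2} (CES with random coefficients): Give good $j=0,\dots,d$
characteristics $c_j\in\R^{k-1}$, where good $0$ is the numeraire and $p_0=1$. For
$\eta=(\beta,\theta)$ with $\theta<0$, let
\[
V=\ln y-\theta^{-1}\ln\sum_{j=0}^d\exp(\eta\cdot\xi_j),\qquad \xi_j=(c_j,\ln p_j).
\]
The budget share $s_j$ is proportional to $\exp(\eta\cdot\xi_j)$. Its gradient and
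Hessian in $\eta$ are $s_j(\xi_j-\bar\xi)$ and
$s_j[(\xi_j-\bar\xi)(\xi_j-\bar\xi)^{\top}-C]$, where $\bar\xi$ and $C$ are the
share-weighted mean and covariance of the $\xi_j$. Since shares sum to one, a linear
dependence among (\ref{free}) yields a non-zero polynomial of degree at most two that
vanishes at $\xi_0,\dots,\xi_d$. If there is no such polynomial at any budget in $Z$,
then (B) holds. So do (A) and (C), because
$\ln(s_j/s_0)=\eta\cdot(\xi_j-\xi_0)$. With a random elasticity of substitution and a
random taste for one characteristic, it suffices to have six goods whose points
$\xi_j$ lie on no conic. The researcher need not know that preferences are CES.

\section{Further Discussion}

\textbf{A. Slutsky Symmetry}: Theorem 1 rests on the rationality of the rival model.
If $k\geq2$, there are many flows on $H$ that preserve $f$. Composing $x(z,\cdot)$
with such a flow, run for a time that depends on $z$, changes individual demands and
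leaves all cross-sections as they were. Under (A)--(C), no reshuffling of this kind
can come from an indirect utility function.

\medskip
\textbf{B. Observational Equivalence}: Without (B), rational reshuffling is possible.

\begin{proposition}
Let $2\leq k\leq d$, and let $f$ be uniform on $H=(-1,1)^k$. Let $V$ be Cobb-Douglas
with shares $s(\eta)=s^0+\kappa(\eta,0)\in\R^d$, where $\kappa>0$ and all shares,
including the numeraire's, are positive on $\bar H$. There is a model
$(H,f,\tilde V)$, satisfying (A) and (C) and having negative definite Slutsky
matrices, which has the same cross-sections on $Z$, and in which a positive mass of
consumers have budget shares that vary with prices.
\end{proposition}

The proof is in the Appendix. The proposition covers the case $k=d$, where
cross-sections have densities. We have not determined whether failure of
identification is typical or exceptional in that case.

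\medskip
\textbf{C. Other Rival Models}: Theorem 1 requires the rival to satisfy (A). If
$\tilde k<d$, this is a generic property, by Theorem 2. If $\tilde k\geq d$ and
$\tilde x_{\tilde\eta}$ has rank $d$ somewhere, then some rival cross-section has a
support with non-empty interior, which is impossible when $k<d$. So the smooth rivals
left aside are degenerate ones, whatever their dimension. We do not claim to identify
individual demand against these, or against unrestricted heterogeneity. Proposition 2
below gives what we can identify in that generality.

\medskip
\textbf{D. Measurement Error}: When $k<d$, true cross-sections lie on
$k$-dimensional surfaces, as in a factor model. Recorded bundles need not. Suppose
they equal $x(z,\eta)$ plus an independent error with law $N(0,\sigma^2I)$, where
$\sigma$ is unknown. If two specifications gave the same data with
$\sigma>\tilde\sigma$, dividing characteristic functions would show that
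$\tilde\mu_z$ is the convolution of $\mu_z$ with a non-degenerate normal law. This
contradicts the boundedness of demand. Hence $\sigma$ and $\mu_z$ are identified, and
Theorem 1 applies.

\medskip
\textbf{E. Covariates and Endogeneity}: All statements may be read conditionally on
observed covariates, so that $k$ counts only unobserved dimensions. The $\mu_z$ are
structural distributions. They equal the observed conditional distributions if budgets
are independent of types. Otherwise they must be recovered first, for instance with a
control variable as in Imbens and Newey 2009.

\section{Empirical Implications}

\textbf{Substitution and Income Effects}: Split the bundle as $x=(a,b)$, with
$a\in\R^k$ and $b\in\R^{d-k}$. Suppose that, near some budget and bundle, the
cross-sections are carried by a smooth graph $b=g(z,a)$, on which $a$ has a smooth
positive density $\rho(z,a)$. After renumbering the goods, this is true near the
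choice made at any regular point. Both $g=(g^1,\dots,g^{d-k})$ and $\rho$ are
observed. Write $\partial_i=\partial/\partial a_i$. Let
$\bar\D_j=\partial/\partial p_j+x_j\,\partial/\partial y$ be taken at fixed $a$, with
$x=(a,g(z,a))$.

\begin{proposition}
Let these cross-sections be generated by any population of $C^1$ demand functions
with symmetric Slutsky matrices and uniformly bounded derivatives. Its heterogeneity
may have any dimension, and need not be invertible. Let $\bar S_{ij}(z,a)$ and
$w_i(z,a)$ be the means of $S_{ij}$ and $\partial x_i/\partial y$ among consumers who
choose $(a,g(z,a))$ at $z$. Then, for $m=1,\dots,d-k$,
\begin{equation}
\rho\sum_{i,l\leq k}\bar S_{il}\,\partial_i\partial_lg^m
=\sum_{i\leq k}\Big[\partial_ig^m\,\bar\D_i\rho-\partial_i(\rho\,\bar\D_ig^m)\Big]
-\bar\D_{k+m}\rho. \label{closed}
\end{equation}
If the Hessians in $a$ of $g^1,\dots,g^{d-k}$ span the symmetric $k\times k$
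matrices, then all of $\bar S$ and $w$ are identified.
\end{proposition}

\begin{proof}
Almost every consumer satisfies $b=g(z,a)$ at all rational budgets at which her
budget and choice lie in the given neighbourhood. By continuity she does so at all
such budgets. Differentiating this relation and taking conditional means gives
\begin{equation}
\bar S_{k+m,j}=\bar\D_jg^m+\sum_{l\leq k}\partial_lg^m\,\bar S_{lj},\qquad
w_{k+m}=g^m_y+\sum_{l\leq k}\partial_lg^m\,w_l. \label{graph}
\end{equation}
Next, differentiate in $z$ the mean of a test function of $a$, multiplied by a cutoff
in $b$ that equals one near the graph. This yields, in the sense of distributions in
$a$,
\[
\rho_y+\sum_{i\leq k}\partial_i(\rho w_i)=0,\qquad
\rho_{p_j}+\sum_{i\leq k}\partial_i\big(\rho\,[\bar S_{ij}-x_jw_i]\big)=0 .
\]
Adding $x_j$ times the first equation to the second,
\begin{equation}
\bar\D_j\rho+\sum_{i\leq k}\partial_i(\rho\bar S_{ij})
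=\rho\sum_{i\leq k}w_i\,\partial_ix_j . \label{cont}
\end{equation}
For $j=l\leq k$, this says
\begin{equation}
\rho w_l=\bar\D_l\rho+\sum_{i\leq k}\partial_i(\rho\bar S_{il}). \label{income}
\end{equation}
For $j=k+m$, use symmetry and (\ref{graph}) to replace $\bar S_{i,k+m}$ by
$\bar\D_ig^m+\sum_l\partial_lg^m\bar S_{il}$. By the product rule and (\ref{income}),
the left side of (\ref{cont}) becomes
\[
\bar\D_{k+m}\rho+\sum_i\partial_i(\rho\,\bar\D_ig^m)
+\rho\sum_{i,l}\bar S_{il}\,\partial_i\partial_lg^m
+\sum_l\partial_lg^m\,(\rho w_l-\bar\D_l\rho).
\]
The right side is $\rho\sum_lw_l\,\partial_lg^m$. The income effects cancel, leaving
(\ref{closed}). Under the spanning condition, the linear system (\ref{closed})
determines $\bar S_{il}$ for $i,l\leq k$. Equations (\ref{income}) and (\ref{graph}),
together with symmetry, then give the remaining quantities.
\end{proof}

At a regular point, the spanning condition is the independence of the vectors
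(\ref{free}), and the conditional means are the consumer's own substitution and income
effects. If $d>k(k+3)/2$, the system (\ref{closed}) has more equations than unknowns.
The formulas involve derivatives of the support and of the density, whose estimation
we do not study here.

\medskip
\textbf{Counterfactuals and Welfare}: Statement (II) identifies the joint distribution
of demand across any collection of budgets in $Z$. At a regular point, one observed
bundle determines that consumer's demand on all of $Z$. Now consider a price path
$p(s)$, $0\leq s\leq1$. Compensated income solves
$\dot y=x(p(s),y,\eta)\cdot\dot p(s)$, c.f. Vartia 1983, and the compensating
variation is $y(1)-y(0)$. Provided the compensated paths remain in $Z$, the whole
distribution of compensating variation is therefore point-identified under (A)--(C),
jointly with initial consumption.

\section{Connection with Binary Choice}

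In Bhattacharya 2021, indirect utility is $\max\{W_0(y,\eta),W_1(y-p,\eta)\}$. If
utilities are continuous, a consumer who strictly prefers to buy is unaffected, as are
her neighbours, by small budget changes that keep $y-p$ fixed. The same holds for a
strict non-buyer when $y$ is kept fixed. His two coordinates thus trace out neutral
sets. Formula (\ref{tangent}) is their counterpart for divisible goods. It says that
the budget is rotated around the tangent plane to the support of the cross-section, so
these directions can again be read from the data.

His second step attaches a label to each consumer by matching probabilities. Its
counterpart here is the Jacobian equation in (\ref{match}) below. In binary choice,
the labels yield one rationalization among many, because the utility of nearby types
is exactly constant along a neutral set. With divisible goods their utility generally
varies at second order, and condition (B) turns this variation into uniqueness.

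\begin{center}
\textbf{Appendix}\medskip

\textbf{1. Proof of Theorem 1}
\end{center}

Statement (II) plainly implies (I). Assume (I).\footnote{Step 2 is an instance of the
classical method of characteristics, which Bhattacharya 2025 applies to multinomial
choice. In geometric terms, Step 3 says that the functions $V(z,\cdot)$ solve a common
Monge-Amp\`ere equation, c.f. Lychagin 1979. The proof below uses no result from either
paper.}

\medskip
\textbf{Step 1: Pairing the types.} Put $\Phi(z,\eta)=(z,x(z,\eta))$, and let $R$ be
the set of regular points. Suppose $\Phi(z_n,\eta_n)\to\Phi(z,\eta)$, with
$\eta_n\in\bar H$ and $(z,\eta)\in R$. Every limit point of $(\eta_n)$ chooses
$x(z,\eta)$ at $z$, so by compactness $\eta_n\to\eta$. Also, $\Phi$ is an immersion
near $(z,\eta)$, and hence one-to-one near it. These two facts show that $R$ is open,
and that $\Phi$ embeds $R$ as a relatively open subset $\Sigma_0$ of
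$\Sigma=\Phi(Z\times\bar H)$.

The set $\Sigma$ is the support in $Z\times\R^d$ of the measure $dz\,\mu_z(dx)$, so it
is the same for both models. By (A), $\Sigma_0$ has full measure, and so does its
counterpart $\tilde\Sigma_0$. Their intersection is non-empty and open in both. It is
thus a submanifold of dimension $d+1+k$ and also of dimension $d+1+\tilde k$. Hence
$\tilde k=k$.

Let $O$ and $\tilde O$ be the preimages of this intersection under $\Phi$ and
$\tilde\Phi$. They are open and have full Lebesgue measure in $Z\times H$ and
$Z\times\tilde H$. The map $\tilde\Phi^{-1}\circ\Phi:O\to\tilde O$ is a diffeomorphism
of the form $(z,\eta)\mapsto(z,T(z,\eta))$, and it carries $f\,dz\,d\eta$ to
$\tilde f\,dz\,d\tilde\eta$. The densities are continuous, so everywhere on $O$,
\begin{equation}
\tilde x(z,T(z,\eta))=x(z,\eta),\qquad
\tilde f(T(z,\eta))\,|\det T_\eta(z,\eta)|=f(\eta). \label{match}
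\end{equation}

\textbf{Step 2: The pairing is constant along neutral sets.} Differentiate the first
equation of (\ref{match}) in $\eta$, and also apply $\D$ to it. With the rival's
derivatives evaluated at $(z,T)$,
\[
x_\eta=\tilde x_{\tilde\eta}T_\eta,\qquad
S-\tilde S=\tilde x_{\tilde\eta}\,\D T=x_\eta T_\eta^{-1}\D T .
\]
The columns of $S-\tilde S$ lie in the column space of $x_\eta$, and by symmetry so do
its rows. Since $x_\eta$ has full column rank, there is a unique symmetric matrix
$M(z,\eta)$, smooth on $O$, with $S-\tilde S=-V_y\,x_\eta Mx_\eta^{\top}$. Comparing
the two expressions and using (\ref{basic}),
\begin{equation}
\D T=-V_y\,T_\eta Mx_\eta^{\top}=T_\eta M\,\D V_\eta. \label{DT}
\end{equation}
In particular, the derivative of $T$ vanishes in the directions (\ref{tangent}). These
directions form the kernel of the differential of the submersion
$(z,\eta)\mapsto(\eta,V,V_\eta)$. Therefore, near any point of $O$,
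\[
T(z,\eta)=\tau\big(\eta,V(z,\eta),V_\eta(z,\eta)\big)
\]
for a smooth function $\tau(\eta,u,\pi)$ on an open subset of $\R^{2k+1}$. The chain
rule gives $\D T=\tau_\pi\D V_\eta$, and $\D V_\eta$ has full row rank. Using
(\ref{DT}) and the chain rule once more,
\begin{equation}
\tau_\pi=T_\eta M,\qquad
T_\eta=\tau_\eta+\tau_uV_\eta^{\top}+\tau_\pi V_{\eta\eta}. \label{chain}
\end{equation}

\textbf{Step 3: Substitution effects agree.} Fix $(z,\eta)\in O$, and let
$z'\in N(z,\eta)$ be near $z$. The argument of $\tau$ is the same at $z'$ as at $z$. So
$T(z',\eta)=T(z,\eta)$ and, by (\ref{chain}),
\[
T_\eta(z',\eta)=T_\eta(z,\eta)
\big(I+M(z,\eta)[V_{\eta\eta}(z',\eta)-V_{\eta\eta}(z,\eta)]\big).
\]
By (\ref{match}), $|\det T_\eta|$ has the same non-zero value at the two budgets. The
last factor thus has determinant $\pm1$, and by continuity $+1$. This is (\ref{rank}).
By (B), $M$ vanishes on a dense subset of $O$, and hence on all of $O$. Consequently
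$\tau_\pi=0$.

\medskip
\textbf{Step 4: Income effects agree.} Locally $\tau$ now depends on $(\eta,u)$ alone.
Fix $(z,\eta)\in O$, and let $z'$ near $z$ satisfy only $V(z',\eta)=V(z,\eta)$. Again
$T(z',\eta)=T(z,\eta)$. Put $h=V_\eta(z',\eta)-V_\eta(z,\eta)$. By (\ref{chain}),
$T_\eta(z',\eta)=T_\eta(z,\eta)+\tau_uh^{\top}$. As in Step 3, (\ref{match}) gives
\[
1=\det\big(I+T_\eta^{-1}\tau_uh^{\top}\big)=1+h^{\top}T_\eta^{-1}\tau_u,
\]
with $T_\eta$ evaluated at $(z,\eta)$. Because $(V,V_\eta)$ has rank $k+1$ in $z$, the
vector $h$ takes all values near zero. Hence $\tau_u=0$, and so $T_z=0$ on $O$.

\medskip
\textbf{Step 5: Extension to all budgets and types.} Differentiating (\ref{match})
repeatedly in $z$ now gives $\tilde J^{r+1}(z,T(z,\eta))=J^{r+1}(z,\eta)$ on $O$, with
$r$ as in (C). The set $\tilde O$ is dense and $\bar H$ is compact. So for every
$(z,\tilde\eta)\in Z\times\tilde H$ there is $t(z,\tilde\eta)\in\bar H$ with
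\begin{equation}
\tilde J^{r+1}(z,\tilde\eta)=J^{r+1}(z,t(z,\tilde\eta)). \label{jets}
\end{equation}
By (C), $t$ is unique, and by compactness it is continuous. It is smooth by the
implicit function theorem, applied to $k$ components of $J^r$ whose Jacobian in $\eta$
is non-singular. Differentiate $\tilde J^r(z,\tilde\eta)=J^r(z,t)$ in $z$. By
(\ref{jets}), $\tilde J^r_z=J^r_z$, which leaves $J^r_\eta\,t_z=0$. Hence $t_z=0$ by
(C). As $Z$ is connected, $t$ depends on $\tilde\eta$ only.

Finally, on $\tilde O$ the map $(z,\tilde\eta)\mapsto(z,t(\tilde\eta))$ is the inverse
of the diffeomorphism in Step 1. Since $O$ and $\tilde O$ have full measure, $t$
carries $\tilde f$ to $f$. This proves (II).\ \rule{0.5em}{0.5em}

\begin{center}
\textbf{2. Proof of Theorem 2}
\end{center}

Let $\mathcal L$ be the linear span of the minors of orders $1,\dots,k$, viewed as
polynomial functions of a symmetric $k\times k$ matrix. Fix a basis
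$\ell_1,\dots,\ell_L$ of $\mathcal L$. Put $r=d+2k+1$ and $m_0=\max\{L,r\}+2$. Let
$\mathcal P$ be the open set of admissible polynomials. Below, $V$ and $x$ refer to
the perturbed model.\footnote{This way of expressing genericity is that of Hunt, Sauer
and Yorke 1992. The arguments for (A) and (C) are dimension counts of the kind used in
Whitney's embedding theorem.}

\medskip
\textbf{Condition (B).} Fix $(z,\eta)$. Let $\delta$ be the Jacobian determinant of
$(V,V_\eta)$ with respect to $(y,p_1,\dots,p_k)$, and suppose $\delta\neq0$. Then
$x_\eta$ has rank $k$, by (\ref{basic}). Since $k<d$, the implicit function theorem
gives a curve $z(s)$ in $N(z,\eta)$, with $z(0)=z$, along which $p_{k+1}$ rises by $s$
and any later prices stay fixed. Define
\[
\Delta(s)=V_{\eta\eta}(z(s),\eta)-V_{\eta\eta}(z,\eta),\qquad
W=\det\Big[\frac{d^j}{ds^j}\,\ell_i(\Delta(s))\Big|_{s=0}\Big]_{i,j=1}^{L}.
\]
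If $W\neq0$, the rank condition holds. To see this, note that
$\ell(\Delta)=\det(I+M\Delta)-1$ is the sum of the principal minors of $M\Delta$, and
so belongs to $\mathcal L$ by the Cauchy-Binet formula. If $M$ satisfies (\ref{rank}),
then $\ell(\Delta(s))=0$ for small $s$, and $W\neq0$ forces $\ell=0$. The linear part
of $\ell$ is $\tr(M\Delta)$, so $M=0$.

By implicit differentiation, there is an integer $e$ such that $\delta^eW$ is a
polynomial in the derivatives of $V$ at $(z,\eta)$ of order at most $L+2$. Let
$Q=\delta^{e+1}W$, so that $Q\neq0$ implies the rank condition. The polynomial $Q$
depends only on $d$ and $k$. We show that it is not identically zero.

Let $A(s)$ be the symmetric matrix with entries $\exp(\lambda_{ij}s)$, $i\leq j$, where
the $\lambda_{ij}$ are linearly independent over the rationals. Distinct monomials in
these entries are exponentials with distinct rates. So the functions
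$1,\ell_1(A(s)),\dots,\ell_L(A(s))$ are linearly independent. They are analytic, so
their Wronskian is non-zero at some $s_0$. A minor of $A-A(s_0)$ is a constant plus a
linear combination of minors of $A$, and conversely. Hence the functions
\begin{equation}
1,\ \ell_1(A(s)-A(s_0)),\ \dots,\ \ell_L(A(s)-A(s_0)) \label{wr}
\end{equation}
form another basis of the same space, and also have a non-zero Wronskian at $s_0$. Now
evaluate $Q$ at the derivatives of the function
\[
y+\sum_{i\leq k}p_i\eta_i+\tfrac12\,\eta^{\top}A(p_{k+1})\,\eta
\]
at a point with $\eta=0$ and $p_{k+1}=s_0$. There $\delta=1$ and
$\Delta(s)=A(s_0+s)-A(s_0)$, so $W$ is the Wronskian of (\ref{wr}) at $s_0$. Thus
$Q\not\equiv0$.

At a fixed $(z,\eta)$, the derivatives of the perturbed $V$ up to order $L+2$ are an
affine and surjective function of the coefficients of $P$. Hence $Q\neq0$ for almost
every $P$. By Fubini's theorem, for almost every $P$ the rank condition holds at almost
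every $(z,\eta)$. This proves (B), and also the rank requirement in (A).

\medskip
\textbf{Condition (A).} We use the following fact. Let $F(v,P)$ be a smooth map from an
open subset of $\R^n\times\mathcal P$ into $\R^{n'}$, where $n'>n$, whose derivative in
$P$ is everywhere surjective. Then $F(\cdot,P)$ has no zero, for almost every $P$.
Indeed, the zero set of $F$ is a manifold of dimension less than $\dim\mathcal P$, so
its projection on $\mathcal P$ is null.

Fix $(z,\eta)$, and take $F(\eta',P)=x(z,\eta')-x(z,\eta)\in\R^d$ for $\eta'\neq\eta$,
wherever this is defined. Let $\alpha$ be an affine function of the type with
$\alpha(\eta)=0$ and $\alpha(\eta')=1$, and write $(\hat p,\hat y,\hat\eta)$ for the
arguments of $P$. Adding $(\hat p_j-p_j)\alpha(\hat\eta)$ to $P$ changes the $j$th
component of $F$ by $-1/V_y(z,\eta')$, and changes no other. So the derivative in $P$
is surjective. Since $d>k$, for almost every $P$ no other type chooses $x(z,\eta)$ at
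$z$. The set of $(z,\eta,P)$ for which some other type in $\bar H$ does so is a
countable union of compact sets. Fubini's theorem applies to it and gives (A).

\medskip
\textbf{Condition (C).} Let $c=(c_0,\dots,c_r)$, where
$c_i=\partial^ix_1/\partial p_1^i$. These are components of $J^r$. Consider the maps
\[
c(z,\eta')-c(z,\eta)\quad(\eta'\neq\eta),\qquad c_\eta(z,\eta)\,v\quad(v\neq0).
\]
Apart from $P$, each has $d+1+2k=r$ arguments, and each takes values in $\R^{r+1}$. It
suffices to show that their derivatives in $P$ are surjective. Choose an affine $\alpha$
with $\alpha(\eta)=0$, and with $\alpha(\eta')=1$ for the first map or
$\nabla\alpha\cdot v=1$ for the second. For $0\leq j\leq r$, add
$(\hat p_1-p_1)^{j+1}\alpha(\hat\eta)$ to $P$. This changes the function $x_1$ by
$-(j+1)(\hat p_1-p_1)^j\alpha/V_y$. In either map, it leaves the components $i<j$
unchanged and changes component $j$ by $-(j+1)!/V_y\neq0$. The resulting matrix is
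triangular and non-singular, as required.\ \rule{0.5em}{0.5em}

\begin{center}
\textbf{3. Proof of Proposition 1}
\end{center}

Put $q=(\ln p_1,\ln p_2)$, and choose $K$ with $|q|<K$ on the closure of $Z$. We need a
family of area-preserving maps of the plane that is a gradient in $q$.\footnote{The
equation for such a family is the first heavenly equation of Pleba\'nski 1975. We solve
it by the twistor method of Penrose 1976, in the real form developed by Manakov and
Santini 2006 and LeBrun and Mason 2007. The construction is given in full because we
need the maps to equal the identity outside a disc.}

\medskip
\textbf{Claim}: \textit{For small $\varepsilon>0$ there is a smooth function
$\psi(q,\zeta)$ on $\{|q|<K\}\times\R^2$ with the following properties. (i) For each
$q$, the map $\zeta\mapsto\zeta+\psi_q(q,\zeta)$ is an area-preserving diffeomorphism
which equals the identity for $|\zeta|\geq1/2$. (ii) $\psi_{qq}\not\equiv0$. (iii)
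$\psi_q$ and $\psi_{qq}$ are uniformly $O(\varepsilon)$.}

\medskip
Given the Claim, set $\tilde V=V-\kappa\psi(q,\eta_1,\eta_2)$. By Roy's identity, the
rival's shares are $s(\eta)$ with $(\eta_1,\eta_2)$ replaced by its image under the map
in (i). That map is a diffeomorphism of the closed square which preserves the uniform
distribution. So the cross-sections are unchanged, and (A) and (C) hold. By (ii),
shares are non-constant functions of $q$ on $\{|q|<K\}$ for an open set of types. The
proof below shows more precisely that $\psi_{qq}(q,\cdot)\not\equiv0$ for every $q$, so
this variation occurs within $Z$. By (iii), for small $\varepsilon$ the Slutsky matrices
are uniformly close to the Cobb-Douglas ones, which are negative definite. This proves
the proposition.

\medskip
\begin{proof}[Proof of Claim]
Take a non-zero smooth function $h$ with compact support in $\{X\in\R^2:|X|<1/4\}$.
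Take a smooth $\chi$ on $\R$, supported in $|\lambda|\leq1/(4K)$, with $\int\chi=1$. Put
\[
F(\lambda,X)=\varepsilon\,\chi(\lambda)\,(-h_{X_2}(X),\,h_{X_1}(X)),
\]
which has zero divergence in $X$. Let $E$ be the Sobolev space $H^1(\R;\R^2)$. For
$v\in E$, the function
\[
w(\lambda)=\frac1\pi\int_\R\frac{v(s)}{s-\lambda}\,ds
\]
is holomorphic in the upper half-plane. It extends continuously to the real line with
values $\mathcal Hv+iv$, where the Hilbert transform $\mathcal H$ is an isometry of $E$.
For parameters $|q|\leq K$ and $a\in\R^2$, consider the equation
\begin{equation}
v(\lambda)=F\big(\lambda,\ a+\lambda q+\mathcal Hv(\lambda)\big). \label{RH}
\end{equation}
Composition with a smooth compactly supported function is a smooth operation on $E$,
with derivatives bounded on bounded sets. So for $|a|\leq1$ and small $\varepsilon$, the
right side is a contraction of the unit ball of $E$. Its fixed point is smooth in
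$(q,a,\varepsilon)$ and compactly supported in $\lambda$. It equals
$F(\lambda,a+\lambda q)+O(\varepsilon^2)$, and this expansion may be differentiated in
$(q,a)$. For $|a|\geq1/2$, $v=0$ solves (\ref{RH}), so the solution extends by zero to
all $a$.

Let $U(\lambda)=a+\lambda q+w(\lambda)\in\mathbb C^2$. For each $\lambda$, define the
two-form $\omega(\lambda)=dU_1\wedge dU_2$ on the space of $(q,a)$. For real $\lambda$,
(\ref{RH}) says that $U=X+iF(\lambda,X)$, where $X=\operatorname{Re}U$. Hence
\[
\operatorname{Im}\omega(\lambda)=dX_1\wedge dF_2+dF_1\wedge dX_2
=(\operatorname{div}_XF)\,dX_1\wedge dX_2=0 .
\]
By Schwarz reflection, the coefficients of $\omega$ extend to entire functions of
$\lambda$. For large $|\lambda|$ we have $w=m/\lambda+O(|\lambda|^{-2})$, where
$m(q,a)=-\pi^{-1}\int v$, and likewise for derivatives in $(q,a)$. Liouville's theorem
then gives $\omega(\lambda)=\lambda^2dq_1\wedge dq_2+\lambda\omega_1+\omega_0$, where
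\[
\omega_1=dq_1\wedge da_2+da_1\wedge dq_2,\qquad
\omega_0=da_1\wedge da_2+dq_1\wedge dm_2+dm_1\wedge dq_2 .
\]
Since $\omega(\lambda)\wedge\omega(\lambda)=0$ identically, we obtain
$\omega_0\wedge\omega_0=0$ and $\omega_0\wedge\omega_1=0$.

The form $\omega_0$ is thus closed and of rank two, so its kernel is an integrable
plane field. Contracting $\omega_0$ and reading off the coefficients of $da_1$ and
$da_2$ shows that the kernel is given by $da=\Gamma(q,a)\,dq$, where the four entries
of $\Gamma$ are, up to sign, the derivatives $\partial m_i/\partial a_j$. So $\Gamma$ is
$O(\varepsilon)$ and vanishes for $|a|\geq1/2$.

Moreover, $\Gamma(q,\cdot)\not\equiv0$ for every $q$. Indeed, the coefficient of
$\varepsilon$ in $m$ is a multiple of the rotated gradient in $a$ of
$\int\chi(\lambda)h(a+\lambda q)\,d\lambda$. This compactly supported function is
non-zero, because its Fourier transform is a product of two non-zero analytic
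functions. By compactness of $\{|q|\leq K\}$, the $O(\varepsilon^2)$ remainder cannot
cancel its second derivatives when $\varepsilon$ is small.

By Frobenius' theorem, the system $a_q=\Gamma(q,a)$, $a(0,\zeta)=\zeta$, has a smooth
solution $a(q,\zeta)$. The solution exists on the whole disc $|q|<K$, because $\Gamma$
has compact support in $a$. Each $a(q,\cdot)$ is a diffeomorphism, equal to the identity
for $|\zeta|\geq1/2$. In the coordinates $(q,\zeta)$, the form $\omega_0$ is a multiple
of $d\zeta_1\wedge d\zeta_2$. The multiple is independent of $q$ because $\omega_0$ is
closed, and it equals one at $q=0$. Restricting to a fixed $q$ gives
$da_1\wedge da_2=d\zeta_1\wedge d\zeta_2$, so $a(q,\cdot)$ preserves area. In the same
coordinates, $\omega_0\wedge\omega_1=0$ reads
\[
\partial a_1/\partial q_1+\partial a_2/\partial q_2=0 .
\]
Let $\mathcal R$ be rotation by a right angle. The last equation says that
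$\mathcal Ra$ has zero curl in $q$. Therefore
\[
\psi(q,\zeta)=\int_0^1\big[\mathcal Ra(sq,\mathcal R^{-1}\zeta)-\zeta\big]\cdot q\,ds
\]
satisfies $\zeta+\psi_q=\mathcal Ra(q,\mathcal R^{-1}\zeta)$, which gives (i). Since
$\psi_{qq}=\mathcal R\,\Gamma(q,a(q,\mathcal R^{-1}\zeta))$ and $\psi_q(0,\zeta)=0$, we
obtain (iii), and $\psi_{qq}(q,\cdot)\not\equiv0$ for every $q$, which includes (ii).
\end{proof}

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item Beckert, W. and Blundell, R. (2008): Heterogeneity and the non-parametric
analysis of consumer choice: conditions for invertibility. Review of Economic Studies
75, 1069--1080.

\item Benkard, C.L. and Berry, S. (2006): On the nonparametric identification of
nonlinear simultaneous equations models: comment on Brown (1983) and Roehrig (1988).
Econometrica 74, 1429--1440.

\item Berry, S. and Haile, P. (2018): Identification of nonparametric simultaneous
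equations models with a residual index structure. Econometrica 86, 289--315.

\item Bhattacharya, D. (2021): The empirical content of binary choice models.
Econometrica 89, 457--474. arXiv:1902.11012.

\item Bhattacharya, D. (2025): Integrability and identification in multinomial choice
models. Journal of Economic Theory. arXiv:1902.11017.

\item Blundell, R., Kristensen, D. and Matzkin, R. (2017): Individual counterfactuals
with multidimensional unobserved heterogeneity. Cemmap working paper.

\item Brown, D.J. and Matzkin, R. (1998): Estimation of nonparametric functions in
simultaneous equations models, with an application to consumer demand. Cowles
Foundation discussion paper.

\item Chernozhukov, V., Galichon, A., Henry, M. and Pass, B. (2021): Identification of
hedonic equilibrium and nonseparable simultaneous equations. Journal of Political
Economy 129, 842--870.

\item Gunsilius, F. and Sithole, L. (2025): Nonparametric testability of Slutsky
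symmetry. arXiv:2505.05603.

\item Hausman, J.A. and Newey, W.K. (2016): Individual heterogeneity and average
welfare. Econometrica 84, 1225--1248.

\item Hoderlein, S. and Mammen, E. (2007): Identification of marginal effects in
nonseparable models without monotonicity. Econometrica 75, 1513--1518.

\item Hunt, B.R., Sauer, T. and Yorke, J.A. (1992): Prevalence: a translation-invariant
``almost every'' on infinite-dimensional spaces. Bulletin of the American Mathematical
Society 27, 217--238.

\item Imbens, G.W. and Newey, W.K. (2009): Identification and estimation of triangular
simultaneous equations models without additivity. Econometrica 77, 1481--1512.

\item Kono, H. (2025): Untestability of average Slutsky symmetry. arXiv:2501.18923.

\item LeBrun, C. and Mason, L.J. (2007): Nonlinear gravitons, null geodesics, and
holomorphic disks. Duke Mathematical Journal 136, 205--273.

\item Lewbel, A. and Pendakur, K. (2017): Unobserved preference heterogeneity in demand
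using generalized random coefficients. Journal of Political Economy 125, 1100--1148.

\item Lychagin, V.V. (1979): Contact geometry and non-linear second-order differential
equations. Russian Mathematical Surveys 34, 149--180.

\item Maes, S. and Malhotra, R. (2024): Beyond the mean: testing consumer rationality
through higher moments of demand. arXiv:2407.01538.

\item Manakov, S.V. and Santini, P.M. (2006): Inverse scattering problem for vector
fields and the Cauchy problem for the heavenly equation. Physics Letters A 359,
613--619.

\item Matzkin, R. (2003): Nonparametric estimation of nonadditive random functions.
Econometrica 71, 1339--1375.

\item Matzkin, R. (2008): Identification in nonparametric simultaneous equations
models. Econometrica 76, 945--978.

\item Penrose, R. (1976): Nonlinear gravitons and curved twistor theory. General
Relativity and Gravitation 7, 31--52.

\item Pleba\'nski, J.F. (1975): Some solutions of complex Einstein equations. Journal
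of Mathematical Physics 16, 2395--2402.

\item Vartia, Y.O. (1983): Efficient methods of measuring welfare change and
compensated income in terms of ordinary demand functions. Econometrica 51, 79--98.
\end{enumerate}

\end{document}
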